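\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ez}{{\bf e}_z}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Steerable non-spreading heat bullets and their speed limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finite-energy solutions of the three-dimensional linear diffusion (heat) equation are constructed that follow any smooth trajectory for any finite time. Up to an arbitrarily small error and a common damping factor, their envelope is rigid, with a Gaussian longitudinal profile and an arbitrary transverse one. A second family has a centroid that follows any polynomial trajectory exactly and forever, and we find a necessary and sufficient condition on the growth of its width. We also prove a speed limit with optimal constants for all localized solutions. The least attenuation compatible with a bounded width is doubly exponential in time, and we determine its exponent.
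\end{abstract}

\maketitle

\section{Introduction}

Berry and Balazs showed that a free quantum wave with an Airy profile accelerates without spreading \cite{berry}. In optics this idea led to Airy beams \cite{sivi}, to linear light bullets \cite{chong}, and to beams bent along arbitrary convex paths \cite{greenfield}.

Asenjo and Hojman brought it to the equation $\partial_t\phi=D_1\partial_x^2\phi+D_2\partial_y^2\phi+D_3\partial_z^2\phi$, for which they obtained Airy-Gauss and Airy-Bessel heat bullets \cite{ah1,ah2}. A later version confines the transverse profile by superposing Bessel functions \cite{ah3}. Dividing each coordinate by $\sqrt{D_i}$ and fixing a unit of time, we write the equation as
\begin{equation}
\partial_t\phi=\nabla^2\phi .
\label{heat}
\end{equation}
Its solutions evolve by $\hat\phi(t,\bxi)=e^{-t|\bxi|^2}\hat\phi(0,\bxi)$, where $\hat\phi=\int e^{-i\bxi\cdot{\bf r}}\phi\,d^3r$ and $\bxi=(\bet,\zeta)$ with $\bet\in\mathbb R^2$.

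We call a nonzero solution \emph{localized} if $(1+|{\bf r}|)\phi$ is square integrable. As for light, we call $\|\phi\|^2=\int|\phi|^2$ its energy and $\rho=|\phi|^2/\|\phi\|^2$ its intensity. Its centroid, width and decay rate are given by
\begin{gather}
{\bf R}=\int{\bf r}\,\rho\,d^3r,\qquad w^2=\int|{\bf r}-{\bf R}|^2\rho\,d^3r,\nonumber\\
N=\frac{\|\nabla\phi\|^2}{\|\phi\|^2}=-\frac{d}{dt}\ln\|\phi\| .
\end{gather}

The Airy-Bessel bullet of Ref.~\cite{ah2} has infinite energy. The Airy-Gauss bullet has, in suitable units, the spectrum $\exp(i\zeta^3/3-t|\bxi|^2)$, which gives ${\bf R}=-\ez/(4t)$ and $w^2=3t+1/(8t^2)$. It therefore spreads diffusively, and the distance its centroid has left to travel is always less than its width.

The strongest steering result known to us for Eq.~\eqref{heat} is due to Enciso, Garc\'ia-Ferrero and Peralta-Salas \cite{egp}. They proved that a \emph{local} maximum can follow any continuous curve up to a small error. This holds for all times if growth at infinity is allowed, and on finite time intervals for compactly supported data. It does not say where the bulk of the solution lies.

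The mechanism used below, a drift of the dominant wavenumber caused by unequal damping, is known from the theory of absorbing media \cite{md} and of non-Hermitian wave packets \cite{gs,lst}. Normalizable self-accelerating packets are also known in systems with gain and loss \cite{yuce} and in non-Hermitian lattices \cite{longhi,xue}.

Our purpose is to steer the whole solution of the free equation \eqref{heat}, and to find the limits of such steering. Section~\ref{s2} gives non-spreading bullets on arbitrary trajectories. Section~\ref{s3} gives bullets that accelerate exactly and forever. Section~\ref{s4} proves a speed limit that both families saturate, in senses made precise there.

\section{Chirped-Gauss diffusive bullet}
\label{s2}

Diffusion removes short waves first. We therefore assign one spherical shell of wave vectors to each instant $s$. The shell receives the amplitude that makes it dominant at $t=s$, and the phase of a packet centered at the position desired for that instant.

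Fix $T>0$. On $[0,T]$ choose a smooth curve ${\bf Y}(t)$ in $\mathbb R^3$, a smooth real function $\gamma(t)$, and a smooth function $\kappa(t)>0$ with $\dot\kappa<0$. Extend them, keeping these inequalities, to a compact interval $J$ containing $[0,T]$ in its interior. Choose also a real Schwartz function $f(x,y)\not\equiv0$. For a large parameter $K$, set
\begin{gather}
{\bf X}(t)={\bf Y}(t)+K\gamma(t)\ez,\qquad k(t)=K\kappa(t),\nonumber\\
Z={\bf X}\cdot\ez,\qquad \vartheta(t)=\int_0^t k\dot Z\,ds .
\end{gather}
The term $K\gamma$ allows flights whose length grows with $K$. A fixed trajectory corresponds to $\gamma=0$.

For $|\bxi|\in k(J)$, define $s=s(\bxi)$ by $k(s)=|\bxi|$. Let $\chi$ be a smooth cutoff supported inside $J$ and equal to $1$ near $[0,T]$. Let $H$ be a smooth cutoff on the unit sphere, supported in $\zeta>0$ and equal to $1$ near $\ez$. The bullet is $\phi={\rm Re}\,\psi$, where $\psi$ solves Eq.~\eqref{heat} with
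\begin{align}
\hat\psi(0,\bxi)={}&\chi(s)\,H(\bxi/|\bxi|)\,\hat f(\bet)\,e^{i\vartheta(s)-i\bxi\cdot{\bf X}(s)}\nonumber\\
&\times\exp\left[\int_0^s 2s'k(s')\dot k(s')\,ds'\right].
\label{data}
\end{align}
This spectrum is smooth and compactly supported, so $\phi$ is an exact real solution of Schwartz class. Define
\begin{gather}
A(t)=\exp\left(-\int_0^tk^2ds\right),\qquad b(t)=\frac{2\kappa-i\dot\gamma}{|\dot\kappa|},\nonumber\\
U(t,{\bf r})=f(x,y)\,\frac{e^{-z^2/2b}}{\sqrt{2\pi b}} .
\end{gather}

{\bf Result 1.} \emph{For $0\le t\le T$ and large $K$,}
\begin{equation}
\psi=A\,e^{i[k(z-Z)+\vartheta]}\,(U+\mathcal E)(t,{\bf r}-{\bf X}(t)),
\label{bullet}
\end{equation}
\emph{where, with $C$ independent of $t$ and $K$,}
\begin{equation}
\sup_{\bf r}|\mathcal E|+\|(1+|{\bf r}|)\mathcal E\|+\|\nabla\mathcal E\|\le C/K .
\label{err}
\end{equation}

To prove this, put $\mu=-2\kappa\dot\kappa>0$, $u=K(s-t)$, and
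$${\bf p}=\bxi-k(t)\ez=(\bet,q),\qquad m=1+|{\bf p}| .$$
Multiplying Eq.~\eqref{data} by $e^{-tk(s)^2}$ and integrating by parts on $[0,t]$ gives the exact formula
$$\hat\psi(t,\bxi)=A(t)\,e^{i\vartheta(t)-i\bxi\cdot{\bf X}(t)}\,G_K,\qquad G_K=\chi H\hat f\,e^{-E},$$
where
\begin{align}
E={}&K^2\int_t^s(s'-t)\mu(s')\,ds'\nonumber\\
&+i\big\{\bxi\cdot[{\bf X}(s)-{\bf X}(t)]-\vartheta(s)+\vartheta(t)\big\}.
\end{align}
The transform of $U$ is $G=\hat f(\bet)e^{-bq^2/2}$. By Fourier inversion and Plancherel's identity, it suffices to show that for every $n$
\begin{equation}
|G_K-G|+|\nabla(G_K-G)|\le C_nK^{-1}m^{-n}.
\label{key}
\end{equation}

First we bound the tails. We have ${\rm Re}\,E\ge cu^2$ for some $c>0$, and $|k(s)-k(t)|$ is comparable to $|u|$. For $\zeta>0$,
$$|q|\le(|\bxi|-\zeta)+|k(s)-k(t)|\le|\bet|+C|u| .$$
Hence, for every $n$,
\begin{equation}
(|\hat f|+|\nabla\hat f|)\big(|e^{-E}|+|e^{-bq^2/2}|\big)\le C_nm^{-n}
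\label{tail}
\end{equation}
wherever $\zeta>0$ and $s$ is defined. Differentiation gives $\nabla s=\bxi/[K\dot\kappa(s)|\bxi|]$ and
\begin{align}
\nabla E={}&\big[Ku\mu(s)+i\big(\bxi\cdot\dot{\bf X}(s)-|\bxi|\dot Z(s)\big)\big]\nabla s\nonumber\\
&+i[{\bf X}(s)-{\bf X}(t)] .
\label{grad}
\end{align}
In particular $\nabla E=O(K)$, while the cutoffs have bounded gradients. Since $G$ and $\nabla G$ decay rapidly everywhere, Eq.~\eqref{tail} proves Eq.~\eqref{key} in the region $|{\bf p}|\ge\delta K$, for any fixed $\delta>0$.

Now take $\delta$ so small that $\chi=H=1$ in the ball $|{\bf p}|\le\delta K$, for all $t\in[0,T]$. There $|u|\le C|{\bf p}|$, $|\bxi|-\zeta=O(m^2/K)$, and $k(s)-k(t)=q+(|\bxi|-\zeta)$. Taylor expansion about $s=t$ yields
\begin{align*}
u&=q/\dot\kappa(t)+O(m^2/K),\\
K\nabla s&=\ez/\dot\kappa(t)+O(m/K),\\
\mu(s)&=\mu(t)+O(m/K),\\
{\bf X}(s)-{\bf X}(t)&=\dot\gamma(t)\,u\,\ez+O(m^2/K).
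\end{align*}
Moreover,
$$\bxi\cdot\dot{\bf X}-|\bxi|\dot Z=\bet\cdot\dot{\bf Y}_\perp+(\zeta-|\bxi|)\dot Z=O(m^2).$$
Since $(\mu/\dot\kappa+i\dot\gamma)/\dot\kappa=b$, Eq.~\eqref{grad} becomes $\nabla E=bq\,\ez+O(m^2/K)$. As $E=0$ at ${\bf p}=0$, integration along a ray gives $E=bq^2/2+O(m^3/K)$. These two estimates, Eq.~\eqref{tail}, and the inequality
$$|e^{-a}-e^{-a'}|\le|a-a'|\max(|e^{-a}|,|e^{-a'}|)$$
prove Eq.~\eqref{key} in the ball. This establishes Result 1.

To obtain a rigid bullet, take $\gamma=0$ and $\kappa=e^{-2t/\sigma^2}$, with any $\sigma>0$. Then $b=\sigma^2$ is constant, and uniformly in space and in $t\in[0,T]$,
\begin{equation}
\frac{\phi}{A}=U({\bf r}-{\bf Y}(t))\cos[k(z-Z)+\vartheta]+O(K^{-1}).
\label{rigid}
\end{equation}
The envelope $U$ does not depend on time. It can be as narrow as desired, and it can follow a helix, a knot, or any other smooth path. Its transverse profile may be Gaussian, Bessel-Gauss, or any other Schwartz function. More generally, $\kappa=\exp(-2\int_0^t ds/\sigma(s)^2)$ produces any smooth longitudinal width $\sigma(t)>0$, including a shrinking one.

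Suppose that $f$ is a positive Gaussian centered at the origin. The cosine in Eq.~\eqref{rigid} equals $1$ at a point within $O(1/K)$ of ${\bf Y}(t)$. Therefore every \emph{global} maximum of $\phi(t,\cdot)$ lies within $O(K^{-1/2})$ of ${\bf Y}(t)$. On finite time intervals this strengthens the hot spot theorem of Ref.~\cite{egp} for the heat equation, since a continuous curve can be uniformly approximated by smooth ones.

The moments of the general bullet \eqref{bullet} will be needed later. The spectra of $\psi^2$ and $\nabla\psi\cdot\nabla\psi$ stay away from the origin, so all moments of these functions vanish. Thus $\phi$ and $\psi$ have the same ${\bf R}$, $w$ and $N$. If $f^2$ has centroid zero and mean square radius $w_f^2$, Eq.~\eqref{err} gives
\begin{gather}
{\bf R}={\bf X}+O(K^{-1}),\qquad N=K^2\kappa^2+O(K),\nonumber\\
w^2=w_f^2+\frac{4\kappa^2+\dot\gamma^2}{4\kappa|\dot\kappa|}+O(K^{-1}).
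\label{moments}
\end{gather}

Superposition gives much more. Let $\mathsf d$ be the transport distance for the cost $\min(|{\bf r}-{\bf r}'|,1)$, which metrizes weak convergence of probability measures.

{\bf Corollary.} \emph{Every weakly continuous path $\rho^*_t$ of probability measures on $\mathbb R^3$, $0\le t\le T$, is a uniform limit, in the distance $\mathsf d$, of intensities of real Schwartz solutions of Eq.~\eqref{heat}.}

Indeed, divide $[0,T]$ into intervals on which $\rho^*_t$ varies by less than $\epsilon$. At each division point, approximate $\rho_t^*$ within $\epsilon$ by $M$ equal point masses, with $M$ the same at all points. Consecutive configurations are within $3\epsilon$ of each other, and by Birkhoff's theorem they admit an optimal transport that is a permutation. Moving the matched masses along segments keeps the configuration within $5\epsilon$ of $\rho^*_t$.

Smooth the resulting $M$ paths, and translate them slightly so that no two meet at the same time. This is possible because the forbidden relative translations form a curve. Now add $M$ bullets \eqref{rigid}, one on each path, with the same $K$ and the same envelope $U\propto e^{-|{\bf r}|^2/2\sigma^2}$. They share the factor $A(t)$. Let $K\to\infty$ and then $\sigma\to0$. By Eq.~\eqref{err}, uniformly in $t$, the ratios of their energies tend to $1$, their relative overlaps tend to $0$, and each intensity concentrates on its own path. The corollary follows.

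\section{Gamma diffusive bullet}
\label{s3}

The previous bullets are controlled for a finite time and up to a small error. For polynomial trajectories, which include uniform acceleration, the centroid can be prescribed exactly and for all times.

Let ${\bf X}(t)$ be a polynomial curve of degree $d\ge1$, and let $W(t)$ be positive and nondecreasing.

{\bf Result 2.} \emph{A real localized solution with ${\bf R}(t)={\bf X}(t)$ for all $t\ge0$, and $w(t)=O(W(t))$ as $t\to\infty$, exists if and only if}
\begin{equation}
\int_1^\infty\frac{t^{2d-2}}{W(t)^2}\,dt<\infty .
\label{test}
\end{equation}

Necessity is proved in Sec.~\ref{s4}. For sufficiency we take $\phi$ to be a product of three one-dimensional solutions. The intensity then factorizes and the squared widths add. It is enough to treat one component $P(t)$ of ${\bf X}(t)$.

The spectrum is built from a convolution of Gamma densities. For $i\ge0$, put $\alpha_i=3+4^{di}/W(2^i)^2$. Comparing the $i$th term with the integral over $[2^{i-1},2^i]$, condition \eqref{test} gives
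\begin{equation}
\sum_i\alpha_i2^{-i}<\infty .
\label{sum}
\end{equation}
Let $\Gamma_{i,l}$, $1\le l\le d$, be independent Gamma variables of shape $\alpha_i$ and rate $2^i$. Then
$$\Lambda=1+\sum_{i,l}\Gamma_{i,l}$$
has a finite mean $\Lambda_0$. Its density $h(\lambda)$ is of class $C^d$, since it has $d$ convolution factors of class $C^1$ with bounded and integrable derivatives. It vanishes for $\lambda\le1$. It is positive for $\lambda>1$, because the sum of all the terms other than $\Gamma_{0,1}$ is arbitrarily small with positive probability.

The one-dimensional bullet is ${\rm Re}\,\psi$, where $\hat\psi(0,\zeta)=0$ for $\zeta\le1$, and for $\zeta>1$
\begin{gather}
\hat\psi(0,\zeta)=\sqrt{2\zeta h(\zeta^2)}\,\exp\left[-i\int_2^\zeta Q(\zeta'^2)\,d\zeta'\right],\nonumber\\
Q(\lambda)=\frac{P(\tfrac12\partial_\lambda)h(\lambda)}{h(\lambda)} .
\label{gamma}
\end{gather}
The spectra of $\psi$ and $\bar\psi$ are disjoint, so taking the real part changes neither the centroid nor the width.

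At time $t$, the normalized spectral intensity in the variable $\lambda=\zeta^2$ is $h_t\propto e^{-2t\lambda}h$. This is the density of the same sum $\Lambda$ with the rates $2^i$ replaced by $2^i+2t$. Let brackets denote averages for these new rates, and put $S_j=h_t^{(j)}/h_t$. Since $\partial_\lambda e^{2t\lambda}=e^{2t\lambda}(\partial_\lambda+2t)$,
\begin{equation}
Q=P(t)+\sum_{j=1}^d\frac{P^{(j)}(t)}{2^jj!}\,S_j .
\label{Q}
\end{equation}
Position acts on spectra as $i\partial_\zeta$, so the centroid is $\av{Q}$. But $\av{S_j}=\int h_t^{(j)}d\lambda=0$. Hence the centroid is exactly $P(t)$, provided that the width is finite.

The modulus of $\hat\psi(t,\zeta)$ has logarithmic derivative $1/(2\zeta)+\zeta S_1$. The squared width of this factor is therefore
\begin{equation}
w_1^2=\av{(Q-P(t))^2}+\av{\lambda S_1^2}+\av{1/(4\lambda)} .
\label{w1}
\end{equation}
We estimate it by the conditional expectation method for Fisher information \cite{blachman}; see Ref.~\cite{bobkov} for higher derivatives. For $t\ge1$, choose $i$ with $2^i\le t<2^{i+1}$. Let $g$ be the Gamma density of shape $\alpha_i$ and rate $\beta=2^i+2t\le3t$, and put
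$$\Sigma_l=\frac{g'}{g}(\Gamma_{i,l})=\frac{\alpha_i-1}{\Gamma_{i,l}}-\beta .$$
These variables are independent, and Gamma integrals give
$$\av{\Sigma_l^2}=I:=\frac{\beta^2}{\alpha_i-2},\qquad \av{\Gamma_{i,l}\Sigma_l^2}=\beta .$$
Placing one derivative on each of $j$ convolution factors $g$ shows that $S_j(\Lambda)$ is the conditional expectation of $\Sigma_1\cdots\Sigma_j$ given $\Lambda$. By Jensen's inequality and independence,
\begin{equation}
\av{S_j^2}\le I^j,\qquad \av{\lambda S_1^2}\le\av{\Lambda\Sigma_1^2}\le\Lambda_0I+\beta .
\label{fisher}
\end{equation}

The choice of $\alpha_i$ gives both $I\le9t^2$ and $I\le Ct^{2-2d}W(t)^2$. Since $P^{(j)}(t)=O(t^{d-j})$, the first term of Eq.~\eqref{w1} is at most
$$C\sum_{j=1}^d t^{2d-2j}I^j\le C't^{2d-2}I=O(W^2).$$
The other two terms add up to at most $\Lambda_0I+3t+1/4$. This is also $O(W^2)$, because Eq.~\eqref{sum} forces $W(t)^2\ge ct^{2d-1}$.

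For $0\le t\le1$, the bounds \eqref{fisher} with $i=0$ show that Eq.~\eqref{w1} is finite. The spectrum \eqref{gamma} is continuous at $\zeta=1$, so its derivative has no singular part there, and the solution is localized. This proves sufficiency. Each factor is also integrable in space, and the product has a bounded decay rate, $N\le3\Lambda_0$.

For example, there is a finite-energy solution with ${\bf R}(t)={\bf a}t^2/2$ for all $t\ge0$, for any ${\bf a}\neq0$. Its width can be $O(t^{3/2}(\ln t)^{\nu})$ exactly when $\nu>1/2$. Such a width is negligible compared with the distance traveled. For the free Schr\"odinger equation, Ehrenfest's theorem forbids any acceleration of the centroid.

\section{Accelerating properties}
\label{s4}

Both families move by consuming their short waves, which lowers $N$. The monotonicity of $N$ is classical \cite{agmon}. The following quantitative form is an uncertainty relation of Robertson-Schr\"odinger type \cite{robertson}.

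{\bf Result 3.} \emph{For $t>0$, every localized solution obeys}
\begin{align}
-\dot N\,w^2&\ge\tfrac12|\dot{\bf R}|^2,\label{lim1}\\
-\dot N\left(w^2+N^{-1}\right)&\ge2N+\tfrac12|\dot{\bf R}|^2 .\label{lim2}
\end{align}
\emph{Neither of the constants $2$ and $1/2$ can be increased.}

Let $v=\hat\phi/\|\hat\phi\|$ and $\ell=|\bxi|$, and let brackets now denote averages with weight $|v|^2$. Then $N=\av{\ell^2}$ and $\partial_tv=-(\ell^2-N)v$, so that
$$\dot N=-2V,\qquad V=\av{(\ell^2-N)^2}.$$
Fix an instant and choose the origin so that ${\bf R}=0$ at that instant. Put $a=|v|$ and ${\bf j}={\rm Im}(\bar v\nabla v)/a$, with ${\bf j}=0$ where $a=0$. Then
$$w^2=\|\nabla v\|^2=\|\nabla a\|^2+\|{\bf j}\|^2 .$$
Differentiating ${\bf R}=\int\bar v\,i\nabla v\,d^3\xi$ gives $\dot{\bf R}=2\int(\ell^2-N)a\,{\bf j}\,d^3\xi$. By the Cauchy-Schwarz inequality,
\begin{equation}
|\dot{\bf R}|^2\le4V\|{\bf j}\|^2 .
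\label{j}
\end{equation}

In three dimensions, radial integration by parts gives
\begin{gather*}
\|\partial_\ell a+a/\ell\|=\|\partial_\ell a\|,\\
\int(\ell^2-N)\,a\,(\partial_\ell a+a/\ell)\,d^3\xi=-\av{\ell}.
\end{gather*}
These identities hold for smooth compactly supported functions. They extend to $a$ by density and Hardy's inequality, since $\nabla a$ and $(1+\ell^2)a$ are square integrable. Hence $\av{\ell}^2\le V\|\nabla a\|^2$, and adding Eq.~\eqref{j} yields
$$Vw^2\ge\av{\ell}^2+\tfrac14|\dot{\bf R}|^2 .$$
This contains Eq.~\eqref{lim1}. It also gives Eq.~\eqref{lim2}, because
$$N-\av{\ell}^2\le\av{(\ell-\sqrt N)^2}\le V/N .$$

To see that the constants are optimal, use the bullet \eqref{bullet} with ${\bf Y}=0$ and $\gamma=v_0t$. Let $\kappa$ solve
$$-\frac{d\kappa^2}{dt}=2\kappa^2+\tfrac12v_0^2,\qquad\kappa(T)>0 .$$
By Eq.~\eqref{moments}, $w^2\to1+w_f^2$ as $K\to\infty$. Suppose that Eq.~\eqref{lim2} holds with nonnegative constants $c_1,c_2$ in place of $2,1/2$. Integrate it over $[0,T]$, use $\int_0^T|\dot{\bf R}|^2dt\ge|{\bf R}(T)-{\bf R}(0)|^2/T$, and divide by $K^2$. Letting $K\to\infty$ and then $w_f\to0$, we find
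$$2\int_0^T\!\kappa^2dt+\tfrac12v_0^2T\ \ge\ c_1\int_0^T\!\kappa^2dt+c_2v_0^2T .$$
The choice $v_0=0$ gives $c_1\le2$. The choice $v_0=1$, with $T$ and $\kappa(T)$ tending to zero, gives $c_2\le1/2$. The same argument applies to Eq.~\eqref{lim1}, and Result 3 is proved.

Integration of Eq.~\eqref{lim1} shows that every localized solution satisfies
\begin{equation}
\int_1^\infty\frac{|\dot{\bf R}|^2}{w^2}\,dt\le2N(1)<\infty .
\end{equation}
A polynomial curve of degree $d$ has $|\dot{\bf X}|\ge ct^{d-1}$ for large $t$. Condition \eqref{test} is therefore necessary, which completes the proof of Result 2.

The speed limit also fixes the cost of preventing a bullet from spreading. For a constant $W>0$, let $L(T)$ be the infimum of $\ln(\|\phi(0)\|/\|\phi(T)\|)$ over all localized solutions with $w\le W$ on $[0,T]$.

{\bf Result 4.} \emph{We have}
\begin{gather}
L(T)\ge\tfrac98e^{-4/9}\big(e^{2T/W^2}-1\big),\label{cost1}\\
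\lim_{T\to\infty}\frac{\ln L(T)}{T}=\frac{2}{W^2}.\label{cost2}
\end{gather}

For the lower bound, put $y=1/N$. Equation~\eqref{lim2} gives $\frac{d}{dt}(W^2\ln y+y)\ge2$. Heisenberg's inequality $Nw^2\ge9/4$ gives $y(T)\le4W^2/9$. Integrating from $t$ to $T$,
$$N(t)\ge\frac{9}{4W^2}\exp\left[\frac{2(T-t)}{W^2}-\frac49\right].$$
A second integration proves Eq.~\eqref{cost1}.

For the upper bound, take $0<2c<W^2$ and consider the real radial solution
\begin{equation}
\hat\phi=e^{-F},\qquad F=c\lambda(\ln\lambda-1)+t\lambda,\qquad\lambda=|\bxi|^2 .
\label{ancient}
\end{equation}
It is localized for every real $t$. Averages now have the weight $\lambda^{1/2}e^{-2F}d\lambda$, and integration by parts gives
$$2\av{gF'}=\av{g'+g/(2\lambda)},$$
where primes denote derivatives in $\lambda$. Taking $g=1$, $g=\lambda$ and $g=2\lambda F'$, for which the boundary terms vanish, we obtain
$$w^2=\av{4\lambda F'^2}=2c+\tfrac34\av{\lambda^{-1}},\qquad\av{\lambda F'}=\tfrac34 .$$
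For any $B>0$,
$$\av{\lambda^{-1}}\le\frac1B+\frac{\int_0^B\lambda^{-1/2}e^{-2F}d\lambda}{\int_{B+1}^{B+2}\lambda^{1/2}e^{-2F}d\lambda},$$
and the quotient tends to zero as $t\to-\infty$. Thus $w^2\to2c$, and $w\le W$ for all $t$ up to some $t_*$.

The function $\lambda F'=\lambda(c\ln\lambda+t)$ is convex, so Jensen's inequality gives $N(c\ln N+t)\le3/4$. Hence $N\le\max(1,e^{(3/4-t)/c})$. Using the solution \eqref{ancient} on $[t_*-T,t_*]$ yields $L(T)\le CTe^{T/c}$, with $C$ independent of $T$. Letting $2c\to W^2$ proves Eq.~\eqref{cost2}.

\section{Discussion}

Free diffusion places no restriction on the path of a localized packet over a finite time, and it does not force the envelope to spread during that time. No source, flow or inhomogeneity is involved, as the whole flight is encoded in the initial spectrum. Over infinite times, polynomial motion remains possible, and condition \eqref{test} states exactly how much spreading it requires.

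These bullets have two limitations, and both are unavoidable. First, they change sign, as the Airy bullets do. A nonnegative solution of finite mass and variance has a fixed center of mass, and its variance increases by $6t$. The field $\phi$ must therefore be read as a deviation from a uniform background. Both families are bounded, so a small multiple of either can be added to such a background without making it negative.

Second, they are damped. In a medium of diffusivity $D$, Result 4 says that the best amplitude ratio compatible with a width at most $W$ during a time $T$ is
$$\exp\left\{-\exp\left[(2+o(1))\,DT/W^2\right]\right\},\qquad T\to\infty .$$
Any observation of a non-spreading heat bullet is thus limited in practice to times of order $W^2/D$.

\end{document}
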